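\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Lou}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title[The Ornstein--Uhlenbeck torsion function of an ellipsoid]{A short proof of concavity of the Ornstein--Uhlenbeck\\ torsion function on centered ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve $-\Delta u+x\cdot\nabla u=1$ in a bounded convex domain of
$\R^n$, with zero boundary values. Nguyen and Stancu proved that $u$ is
concave on balls and planar ellipses centered at the origin, but not on
all smooth, symmetric, uniformly convex domains. We give short proofs of
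both results and extend the first to centered ellipsoids in every
dimension. On such an ellipsoid, $u$ is an average of concave
one-dimensional solutions against the harmonic measure of the center,
and differentiating this formula twice gives $D^2u\le D^2u(0)<0$. The
counterexamples are explicit rounded double cones, treated by comparison
with two quadratic polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let
\[
 \Lou=\Delta-x\cdot\nabla
\]
denote the Ornstein--Uhlenbeck operator, the analogue of the Laplacian
for the standard Gaussian measure on $\R^n$. We study the concavity of
the solution of
\begin{equation}\label{eq:torsion}
 -\Lou u=1\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
where $\Om\subset\R^n$ is a bounded convex domain. This solution is called
the torsion function of $\Om$.

In the classical problem $-\Delta u=1$, convexity of the domain gives
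concavity of $\sqrt u$ (Makar-Limanov \cite{ML71}, Kennington
\cite{Ken85}), but not of $u$ (Keady and McNabb \cite{KM93}). In the
plane, conditions on the boundary that make $u$ concave were found by
Kosmodem'yanskii \cite{Kos87} and by Chau and Weinkove \cite{CW22}. For
$\Lou$, Nguyen and Stancu \cite{NS26} proved one negative and one
positive theorem. This note gives new proofs of both. The only elliptic
theory it uses is the solvability of the Dirichlet problem and the
maximum principle.

The negative result is \cite[Thm.~1.1]{NS26}.

\begin{theorem}\label{thm:nonconcave}
In each dimension $n\ge2$, the torsion function fails to be concave on
some bounded convex domain $\Om=-\Om$ whose boundary is $C^\infty$ and
has a positive lower bound on its principal curvatures.
\end{theorem}

The proof in \cite{NS26} combines unique continuation from a flat face,
smooth approximation of convex bodies, and $C^2_{\mathrm{loc}}$ stability
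of $u$ under changes of the domain. We use a corner instead. A positive
concave function cannot decay faster than linearly along a segment,
whereas a barrier forces quadratic decay toward the vertex of a narrow
cone (Lemma~\ref{lem:barriers}). The barrier applies directly to smooth
domains inside the cone, so no limit is needed.

Our main concern is the positive result. Parts (a) and (b) below make up
\cite[Thm.~1.2]{NS26}, while \eqref{eq:main} also covers ellipsoids in
higher dimensions.

\begin{theorem}\label{thm:concave}
Let $n\ge1$, let $\Om\subset\R^n$ be an ellipsoid centered at the origin,
and let $u$ be its torsion function. Then $u\in C^\infty(\overline\Om)$
and
\begin{equation}\label{eq:main}
 D^2u(x)\le D^2u(0)<0\qquad\text{for all }x\in\overline\Om .
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] if $\Om$ is a ball, then $D^2u\le-\frac1nI$ on
$\overline\Om$, with equality at the origin;
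\item[(b)] if $\Om$ is a planar ellipse, then $D^2u<0$ on
$\overline\Om$, so $u$ is concave.
\end{enumerate}
\end{theorem}

Nguyen and Stancu obtain (a) from the radial equation. For (b) they use a
continuity method, a flux estimate, and a computation of the third
derivatives of $u$ at a boundary point where the Hessian degenerates. We
replace these steps by one formula (Proposition~\ref{prop:formula}). If
$\Om=\{|Ax|<1\}$ with $A$ symmetric, then
\[
 u(x)=u(0)-\int_{\partial\Om}\Psi(x\cdot Ay)\,d\omega(y),
\]
where $\Psi$ is an explicit convex function of one variable and $\omega$
is the harmonic measure of $\Lou$ at the origin. The formula holds
because the kernel $\Psi(x\cdot Ay)$ solves the same equation in either
variable when the other lies on $\partial\Om$.

Symmetric kernels of this kind have a long history. They appear in
Whittaker's integral equation for Mathieu functions \cite[Ch.~XIX]{WW},
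and the identity $x\cdot Ay=Ax\cdot y$ also underlies Ivory's lemma on
confocal quadrics, for which see \cite{IT16}. The closest construction we
know is due to Kachaiev, Burger, Kabri, Korolev and Roith
\cite[\S3]{KBKKR26}. They describe the equilibrium measure of an
exponential interaction energy on the sphere through the exit law of
killed Brownian motion started at the center of an ellipsoid. Here the
corresponding exit law for $\Lou$ is used to represent the torsion
function. No result of these works is needed below.

Section~\ref{sec:prelim} recalls the maximum principle and harmonic
measure. Theorem~\ref{thm:nonconcave} is proved in
Section~\ref{sec:nonconcave} and Theorem~\ref{thm:concave} in
Section~\ref{sec:ellipsoids}. These two sections are independent.

\section{Preliminaries}\label{sec:prelim}

\subsection{Existence and comparison}\label{sec:comparison}

Let $\Om\subset\R^n$ be a bounded convex domain. We use two standard
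facts, both elementary when $n=1$.
\begin{enumerate}
\item[(i)] For $c\in\R$ and $g\in C(\partial\Om)$, exactly one
$v\in C^2(\Om)\cap C(\overline\Om)$ satisfies $\Lou v=c$ in $\Om$ and
$v=g$ on $\partial\Om$ \cite[Thm.~6.13]{GT}.
\item[(ii)] If $v\in C^2(\Om)\cap C(\overline\Om)$ satisfies
$\Lou v\le0$ in $\Om$ and $v\ge0$ on $\partial\Om$, then either $v>0$ in
$\Om$ or $v\equiv0$ \cite[Thms.~3.1 and~3.5]{GT}.
\end{enumerate}
Thus the torsion function $u$ exists, is unique, and is positive in
$\Om$.

\subsection{Harmonic measure}\label{sec:harmonic}

Suppose that $0\in\Om$. For $g\in C(\partial\Om)$, let $H_g$ solve
$\Lou H_g=0$ with boundary values $g$. By (i) and (ii), the map
$g\mapsto H_g(0)$ is a positive linear functional that sends $1$ to $1$.
The Riesz representation theorem gives a Borel probability measure
$\omega$ on $\partial\Om$, the harmonic measure of $\Lou$ at the origin,
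such that
\[
 H_g(0)=\int_{\partial\Om}g\,d\omega\qquad\text{for all }g\in C(\partial\Om).
\]
By (ii),
\begin{equation}\label{eq:positive}
 \int_{\partial\Om}g\,d\omega>0
 \qquad\text{if }g\in C(\partial\Om),\ g\ge0,\ g\not\equiv0 .
\end{equation}
If $\varphi\in C^2(\R^n)$ and $\Lou\varphi=1$, then
$\Lou(\varphi+u)=0$ in $\Om$ and $\varphi+u=\varphi$ on $\partial\Om$.
This gives the following case of Dynkin's formula:
\begin{equation}\label{eq:mean}
 \int_{\partial\Om}\varphi\,d\omega=\varphi(0)+u(0)
 \qquad\text{whenever }\Lou\varphi=1 .
\end{equation}

\subsection{Notation}

Inequalities between symmetric matrices are meant in the sense of
quadratic forms, with strict inequality denoting definiteness. We write
$u_{\xi\xi}=\xi\cdot D^2u\,\xi$, $B_r=\{|x|<r\}$ and
$e_1=(1,0,\dots,0)$.

\section{Non-concavity on rounded double cones}\label{sec:nonconcave}

We define a family of domains, check their geometry
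(Lemma~\ref{lem:domains}), and bound their torsion functions on the axis
(Lemma~\ref{lem:barriers}). Let $n\ge2$, write
$x=(x_1,x')\in\R\times\R^{n-1}$, and for $0<\eps\le\frac1{12}$ set
\[
 f(x)=\sqrt{x_1^2+\eps^2}+2\sqrt{|x'|^2+\eps^2},
 \qquad \Om_\eps=\{f<1\}.
\]
Then
\begin{equation}\label{eq:cone}
 |x_1|+2|x'|\le f(x)\le|x_1|+2|x'|+3\eps ,
\end{equation}
so $\Om_\eps$ is bounded and contains $B_{1/4}$.

\begin{lemma}\label{lem:domains}
The domain $\Om_\eps$ is convex and symmetric about the origin. Its
boundary is $C^\infty$, with principal curvatures at least $\eps^2/3$.
\end{lemma}

\begin{proof}
The function $z\mapsto\sqrt{|z|^2+\eps^2}$ is smooth and even, its
gradient has length less than $1$, and its Hessian is at least
$\eps^2(|z|^2+\eps^2)^{-3/2}I$. Hence $f$ is smooth, even and convex, and
$|\nabla f|\le3$. Since $\nabla f$ vanishes only at $0\in\Om_\eps$, the
boundary $\{f=1\}$ is smooth. There both square roots in $f$ are at most
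$1$, so $D^2f\ge\eps^2I$. The second fundamental form is the restriction
of $D^2f/|\nabla f|$ to the tangent space, which gives the curvature
bound.
\end{proof}

\begin{lemma}[Two barriers]\label{lem:barriers}
The torsion function $u$ of $\Om_\eps$ satisfies
\[
 u(x)\le(1-x_1)^2\ \text{ in }\Om_\eps,
 \qquad u(0)\ge\frac1{32n}.
\]
\end{lemma}

\begin{proof}
Let $W=(1-x_1)^2-4|x'|^2$. On $\overline{\Om_\eps}$ we have
$2|x'|\le1-|x_1|$ by \eqref{eq:cone}, so $W\ge0$ and
\[
 \Lou W=2-8(n-1)+2x_1(1-x_1)+8|x'|^2\le2-8+\tfrac12+2<-1 .
\]
The maximum principle gives $u\le W\le(1-x_1)^2$.

Next, $w=\frac1{2n}\bigl(\frac1{16}-|x|^2\bigr)$ satisfies
$\Lou w=-1+|x|^2/n\ge-1$, and $w=0\le u$ on $\partial B_{1/4}$. The
maximum principle in $B_{1/4}$ gives $u(0)\ge w(0)=\frac1{32n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonconcave}]
Fix $0<\eps<\frac1{512n}$. By Lemma~\ref{lem:domains}, it is enough to
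show that the torsion function $u$ of $\Om_\eps$ is not concave. Put
$t=1-4\eps$, so that $te_1\in\Om_\eps$ by \eqref{eq:cone}. If $u$ were
concave, then Lemma~\ref{lem:barriers} would give
\[
 (1-t)\,u(0)\le(1-t)\,u(0)+t\,u(te_1)\le u(t^2e_1)
 \le(1-t^2)^2\le4(1-t)^2 .
\]
Hence $u(0)\le16\eps<\frac1{32n}$, contrary to the same lemma.
\end{proof}

For the Laplacian, it is well known that a corner obstructs concavity and
that the obstruction survives rounding. See the equilateral triangle in
\cite{KM93} and the introductions of \cite{CW22,St21}. The argument above
is an explicit version of this observation for $\Lou$.

\section{Ellipsoids: the representation formula and concavity}\label{sec:ellipsoids}

Throughout this section $n\ge1$ and
\[
 \Om=\{x\in\R^n:|Ax|<1\},
\]
with $A$ symmetric and positive definite. Every centered ellipsoid
$\{x\cdot Mx<1\}$ has this form, with $A=M^{1/2}$. Let $u$ be the torsion
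function of $\Om$, and let $\omega$ be the measure of
Section~\ref{sec:harmonic}.

\subsection{One-dimensional solutions}

Define the smooth function
\[
 \Psi(s)=\int_0^se^{t^2/2}\int_0^te^{-r^2/2}\,dr\,dt,\qquad s\in\R .
\]
Then $\Psi(0)=0$ and $\Psi'(s)$ has the sign of $s$, so
\begin{equation}\label{eq:Psi}
 \Psi''(s)=1+s\Psi'(s)\ge1=\Psi''(0).
\end{equation}
For every unit vector $\theta$, it follows that
\begin{equation}\label{eq:ridge}
 \Lou\bigl[\Psi(x\cdot\theta)\bigr]
 =\Psi''(x\cdot\theta)-(x\cdot\theta)\,\Psi'(x\cdot\theta)=1
 \qquad\text{in }\R^n .
\end{equation}

\subsection{The representation formula}

Any average of the functions in \eqref{eq:ridge} solves the same
equation. The measure $\omega$ produces an average that is constant on
$\partial\Om$.

\begin{proposition}[Representation formula]\label{prop:formula}
For all $x\in\overline\Om$,
\begin{equation}\label{eq:formula}
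 u(x)=u(0)-\int_{\partial\Om}\Psi(x\cdot Ay)\,d\omega(y).
\end{equation}
\end{proposition}

\begin{proof}
Call the integral $v(x)$. The kernel is smooth and $\partial\Om$ is
compact, so $v\in C^\infty(\R^n)$ and we may differentiate under the
integral sign. For $y\in\partial\Om$ the vector $Ay$ has length one.
Since $\omega$ is a probability measure, \eqref{eq:ridge} gives
$\Lou v=1$.

Now fix $x\in\partial\Om$ and regard the kernel as a function of
$y\in\R^n$. Because $A$ is symmetric,
\[
 \varphi(y):=\Psi(x\cdot Ay)=\Psi(y\cdot Ax).
\]
This time $Ax$ has length one, so $\Lou\varphi=1$ by \eqref{eq:ridge}.
Since $\varphi(0)=0$, identity \eqref{eq:mean} gives
\[
 v(x)=\int_{\partial\Om}\varphi\,d\omega=u(0).
\]
Thus $u(0)-v$ solves \eqref{eq:torsion}, and by uniqueness it equals $u$.
\end{proof}

\subsection{Concavity}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
The right side of \eqref{eq:formula} is smooth on $\R^n$, so
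$u\in C^\infty(\overline\Om)$. Let $x\in\overline\Om$ and
$\xi\in\R^n\setminus\{0\}$. Differentiating \eqref{eq:formula} twice and
using \eqref{eq:Psi},
\[
 u_{\xi\xi}(x)
 =-\int_{\partial\Om}\Psi''(x\cdot Ay)\,(\xi\cdot Ay)^2\,d\omega(y)
 \le-\int_{\partial\Om}(\xi\cdot Ay)^2\,d\omega(y)
 =u_{\xi\xi}(0).
\]
As $y$ runs over $\partial\Om$, the vector $Ay$ runs over the whole unit
sphere, so $(\xi\cdot Ay)^2$ is not identically zero. Hence
$u_{\xi\xi}(0)<0$ by \eqref{eq:positive}. This proves \eqref{eq:main},
and with it (b).

If $\Om$ is a ball, then $u$ is invariant under orthogonal maps, by
uniqueness and the invariance of $\Lou$. Therefore $D^2u(0)$ is a
multiple of $I$. Equation \eqref{eq:torsion} at the origin reads
$\Delta u(0)=-1$, so $D^2u(0)=-\frac1nI$, and \eqref{eq:main} becomes
(a).
\end{proof}

For the Laplacian, the same proof works with $\Psi(s)=s^2/2$ and shows
that the classical torsion function of an ellipsoid is a concave
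quadratic polynomial. Formula \eqref{eq:formula} is the Gaussian
counterpart of that familiar fact.

\section{Research process}

This note was written by the language model Claude. Formula
\eqref{eq:formula} was guessed from formal calculations in confocal
coordinates and from the behavior of $u$ on very small and very large
ellipsoids. The proofs above do not depend on those calculations.

\begin{thebibliography}{KBKKR26}
\bibitem[Kos87]{Kos87} A.~A.~Kosmodem'yanskii, Jr.,
\emph{Sufficient conditions for the concavity of the solution of the
Dirichlet problem for the equation $\Delta u=-1$},
Mat.\ Zametki \textbf{42} (1987), 537--542.
\end{thebibliography}

\end{document}
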